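\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}
\tikzset{ext/.style={circle,draw,inner sep=1pt},int/.style={circle,draw,fill,inner sep=1pt}}
\tikzset{every picture/.style={baseline=-.65ex}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\HGC}{\mathbf{HGC}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
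\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Models for configuration spaces of points via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Willwacher's theorem on the existence of graphical models for Hopf comodules of configuration space type. An explicit recursion produces the model, and a Gysin sequence shows that it has the right cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\mathbf M$ be a parallelized manifold of dimension $n\geq 2$. After compactification, the configuration spaces
\[
\mathrm{conf}_{\mathbf M}(r)=\{(x_1,\dots,x_r)\in \mathbf M^r \mid x_i\neq x_j \text{ for } i\neq j\}
\]
form a right module over a version of the little $n$-disks operad. That operad is formal, so the rational homotopy type of the module is encoded by a right $\La$ Hopf comodule over the cohomology cooperad $\e_n^c$. One would like to describe this comodule combinatorially.

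We first recall what is known. The case of $\R^n$ goes back to Arnold \cite{Arnold} and Cohen \cite{Cohen}, who computed $\e_n^c$, and to Kontsevich \cite{K} and Lambrechts--Voli\'c \cite{LV}, who resolved it by graphs. For closed manifolds, Campos--Willwacher \cite{CW} and Idrissi \cite{Idrissi} obtained real models by means of configuration space integrals. Willwacher \cite{W} then found that a single algebraic property suffices to produce a rational graphical model. A comodule $M$ is of \emph{configuration space type} if its homotopy coinduction to the commutative cooperad is given in arity $r$ by $M(1)^{\otimes r}$, see Definition \ref{def:cst}. Geometrically, collapsing the infinitesimal clusters in the compactified configuration space gives back $\mathbf M^r$.

The models are built from a comodule $\Graphs_{V,n}$ of graphs decorated by a graded vector space $V$, and from a dg Lie algebra $\HGC_{V,n}$ of hairy graphs acting on it. A Maurer--Cartan element $Z\in\HGC_{V,n}$ deforms the differential, and the result is denoted by $\Graphs_{V,n}^Z$. These objects are recalled in section \ref{sec:graphs}. Our purpose is to give a simpler proof of the main theorem of \cite{W}.

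\begin{thm}[{Willwacher \cite[Theorems 1.1 and 10.1]{W}}]\label{thm:intro}
Fix $n\geq 2$. Suppose that $M$ is a right $\La$ Hopf $\e_n^c$-comodule of configuration space type whose arity one cohomology $H(M(1))=\Q1\oplus\bar H$ is connected and of finite dimension. Then, for some Maurer--Cartan element $Z\in\HGC_{\bar H,n}$ all of whose graphs have at least one edge, there exists a quasi-isomorphism
\[
\Graphs_{\bar H,n}^Z\longrightarrow WM
\]
of right $\La$ Hopf $W\e_n^c$-comodules. Here $W$ denotes the Boardman--Vogt fibrant resolution.
\end{thm}

The proof in \cite{W} has two halves. The morphism is found by obstruction theory in a curved $L_\infty$-algebra, assembled from $\HGC_{\bar H,n}$ and a deformation complex, whose associated graded is compared to a second hairy graph complex. To see that the morphism is a quasi-isomorphism, one shows that $\Graphs^Z_{\bar H,n}$ is itself of configuration space type, using Koszul duality and Lambrechts--Stanley comodules, and then applies a spectral sequence of Cohen--Taylor type. Later work has gone in the direction of finer statements. Abramyan \cite{Abramyan} describes the composition of morphisms between the graphical models, quoting Theorem \ref{thm:intro} for their existence. Naef and Willwacher \cite{NW} identify comodules of configuration space type with homotopy Frobenius algebras through a Quillen equivalence, and relate the latter to graphs by means of properadic resolutions.

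We use none of this machinery. Instead we work with the \emph{residues} $\res_{ij}$, the components of the coaction that correspond to the Poisson bracket. For a fibrant comodule $X$, the hypothesis of the theorem says that the elements of $X(r)$ without residues have cohomology $H^{\otimes r}$, where $H=H(X(1))$. The two halves of the proof then go as follows.
\begin{itemize}
\item The edge is the only generator of $\Graphs_{\bar H,n}$ that has a residue, and this residue is $1$. Hence the failure of a map $\Graphs_{\bar H,n}\to X$ to commute with the differentials has no residues on generators. Inductively it is a cocycle. Its class in $H^{\otimes r}$ gives the next term of $Z$, and a cochain bounding the remainder corrects the map.
\item Both for $X$ and for the graphs, the three-term complex
\[
X(r)\otimes H\longrightarrow X(r+1)\xrightarrow{\ \res\ } X(r)[1-n]^{\oplus r}
\]
has acyclic total complex. So the map is a quasi-isomorphism by induction on $r$.
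\end{itemize}

Several of the ingredients have a history. The recursion is patterned on those of Chen \cite{Chen} and Kadeishvili \cite{Kadeishvili}. The generators of $\Graphs_{V,n}$, and the idea of constructing $Z$ and the map together by induction on the number of edges, come from \cite{W}. The three-term complex is the algebraic form of the classical Gysin sequence of $\mathrm{conf}_{\mathbf M}(r+1)\subset \mathrm{conf}_{\mathbf M}(r)\times\mathbf M$. Its acyclicity for graphs is shown by the valence argument of \cite{LV}, which also appears in \cite{CW} and \cite[section 8.9]{W}, and an induction on the number of points is used for actual manifolds in \cite{CW}. What we add is the description of maps out of $\Graphs_{V,n}$ by residues (Lemma \ref{lem:universal}), and a direct derivation of the Gysin sequence from the configuration space type condition (Proposition \ref{prop:gysin X}).

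From \cite{W} we take only the construction of the objects that occur in the statement of Theorem \ref{thm:intro}. The remaining inputs are the classical description of $\e_n^c$ and two foundational facts, (F) and (W) of section \ref{sec:fibrant}, which give a meaning to ``homotopy coinduction'' and to $WM$. We do not discuss the results of \cite{W} on homotopy automorphisms.

\section{Notation and conventions}
\subsection{General conventions}
We work over $\Q$, with differentials of degree $+1$ and the Koszul sign rule. We write $X^\flat$ for the graded object underlying a dg object $X$. Symmetric sequences are indexed by nonempty finite sets, and $X(r)=X(\{1,\dots,r\})$. As in \cite{W}, cooperads and comodules are non-negatively graded, except that the graphical comodules may have elements of negative degree. No model categorical argument will be applied to the latter.

For a cooperad $C$ and a map $f:I\to J$ of finite sets, put $C_f=\bigotimes_{j\in J}C(f^{-1}(j))$. A (right) \emph{$C$-comodule} $X$ has counital and coassociative coactions
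\[
\Delta_f:X(I)\to X(J)\otimes C_f
\]
for all surjections $f$. For a \emph{$\La$ Hopf comodule} over a $\La$ Hopf cooperad, the $X(I)$ are dg commutative algebras, the $\Delta_f$ are algebra morphisms, and they are defined for all maps $f$, with the convention $X(\emptyset)=C(\emptyset)=\Q$.

If $C\subset C'$ is an inclusion of $\La$ Hopf cooperads and $Y$ is a $C'$-comodule, then the \emph{coinduction} of $Y$ to $C$ consists of those $y$ for which $\Delta_fy\in Y(J)\otimes C_f$ for all $f$. It is a $C$-comodule, it is $\La$ Hopf if $Y$ is, and it contains the image of every morphism from a $C$-comodule to $Y$.

\subsection{The cooperad $\e_n^c$ and residues}
From now on $n\geq 2$ and $C=\e_n^c$. We use the following facts from \cite{Arnold,Cohen}. The algebra $C(I)$ has zero differential, and is generated by classes $\omega_{ij}=(-1)^n\omega_{ji}$ of degree $n-1$ and square zero, for $i\neq j$ in $I$. With the notation $I_+=I\sqcup\{0\}$, the algebra $C(I_+)$ is a free $C(I)$-module,
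\begin{equation}\label{equ:cohen}
C(I_+)=C(I)\oplus\bigoplus_{i\in I}\omega_{0i}\,C(I).
\end{equation}
The dual of $C$ is the $n$-Poisson operad, generated by a unit, a commutative product, and a bracket of degree $1-n$.

Let $X$ be a $C$-comodule. We denote by $f_*:X(I)\to X(J)$ the component of $\Delta_f$ along $1\in C_f$. These maps are functorial in $f$, and multiplicative in the Hopf case. For $i\neq j$, let $q:I\to I/ij$ be the map identifying $i$ and $j$. We define the \emph{residue} $\res_{ij}:X(I)\to X(I/ij)$ by
\[
\Delta_qx=q_*x+\omega_{ij}\cdot\res_{ij}x .
\]
It is a chain map of degree $1-n$, and $\res_{ji}=(-1)^n\res_{ij}$. The $f_*$ correspond to products and units in the Poisson operad, and the residues to brackets. Hence every component of every coaction is a linear combination of composites of these two kinds of operators. The Leibniz rule of the Poisson operad reads
\begin{equation}\label{equ:leibniz}
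\res_{kl}\circ f_*=\sum_{i\in f^{-1}(k),\ j\in f^{-1}(l)}(f_{ij})_*\circ\res_{ij},
\end{equation}
where $f_{ij}:I/ij\to J/kl$ is induced by $f$. In the Hopf case, multiplicativity of $\Delta_q$ gives
\begin{equation}\label{equ:derivation}
\res_{ij}(xy)=\res_{ij}(x)\,q_*(y)+(-1)^{(n-1)|x|}q_*(x)\res_{ij}(y).
\end{equation}

Let $NX$ be the coinduction of $X$ to the commutative cooperad $\Com^c\subset C$, which is the degree zero part of $C$. By \eqref{equ:leibniz}, a composite that contains a residue is a sum of composites in which a residue is applied first. Therefore
\begin{equation}\label{equ:N}
NX(I)=\{x\in X(I)\mid \res_{ij}x=0\text{ for all }i\neq j\}.
\end{equation}

\subsection{Fibrant comodules and configuration space type}\label{sec:fibrant}
Call a comodule $X$ \emph{fibrant} if, for every injective quasi-isomorphism $A\to B$ of dg comodules, every morphism of dg comodules $A\to X$ extends to $B$. Products and $\La$ operations play no role in this condition. Theorem \ref{thm:intro} is formulated in the following framework.
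\begin{itemize}
\item[(F)] The $\La$ Hopf comodules over a $\La$ Hopf cooperad form a model category, whose weak equivalences are the quasi-isomorphisms and whose fibrant objects are those just described \cite[section 5]{WMod}.\footnote{The acyclic cofibrations of dg comodules are usually defined as the quasi-isomorphisms that are injective in positive degrees. Such a map is injective in degree zero too, since an element of its kernel is a cocycle with vanishing class.}
\item[(W)] There is a quasi-isomorphism of $\La$ Hopf cooperads $C\to WC$. For every $\La$ Hopf $C$-comodule $M$ there is a quasi-isomorphism $M\to WM$ of $\La$ Hopf $WC$-comodules with fibrant target \cite{FTW,CDI}.
\end{itemize}

Let $X$ be a $\La$ Hopf $C$-comodule and $H=H(X(1))$. Choose representing cocycles $s:H\to X(1)$, linearly and with $s(1)=1$. For $i\in I$, let $s_i:H\to X(I)$ be $s$ followed by the map induced by $\{i\}\subset I$. By \eqref{equ:leibniz} and \eqref{equ:derivation} we obtain equivariant chain maps
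\begin{equation}\label{equ:iota}
\iota:H^{\otimes r}\to NX(r),\qquad a_1\otimes\dots\otimes a_r\mapsto s_1(a_1)\cdots s_r(a_r).
\end{equation}

\begin{defn}[\cite{W}]\label{def:cst}
A $\La$ Hopf $C$-comodule is of \emph{configuration space type} if, for a fibrant replacement $X$ of it, the maps \eqref{equ:iota} are quasi-isomorphisms for all $r$.
\end{defn}

Here $NX$ is the homotopy coinduction, so the choice of $X$ does not matter. The condition is stated in \cite{W} for the natural map $X(1)^{\otimes r}\to NX(r)$, which differs from $\iota$ by the quasi-isomorphism $s^{\otimes r}$.

\section{Properties of comodules of configuration space type}
\subsection{Quasi-cofree comodules}
The two lemmas of this subsection are of a standard kind, and we include their proofs for completeness.
Regard a partition $\pi$ of $I$ also as the surjection from $I$ onto its set of blocks. The cofree comodule on a symmetric sequence $A$ is
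\begin{equation}\label{equ:cofree}
(A\circ C)(I)=\bigoplus_{\pi}A(\pi)\otimes C_\pi,\qquad C_\pi=\bigotimes_{B\in\pi}C(B).
\end{equation}
If every fiber of $f$ lies in a block of $\pi$, then $\Delta_f$ acts on the summand $\pi$ by cocomposition in the factors $C(B)$. Otherwise it kills that summand.

An element of a comodule $X$ is \emph{primitive} if it is killed by $\Delta_f$ for all non-bijective surjections $f$. The primitive elements form a subcomplex $\Prim X$, and $\Prim(A\circ C)=A$. A dg comodule $X$ is \emph{quasi-cofree} if $X^\flat$ is cofree.

\begin{lemma}\label{lem:cofree}
Every fibrant $C$-comodule $X$ is quasi-cofree.
\end{lemma}
\begin{proof}
A comodule morphism that is injective on primitives is injective, since the lowest nonzero arity of its kernel would consist of primitives.
Put $A=\Prim X^\flat$. An equivariant linear retraction $X^\flat\to A$ induces a morphism $\theta:X^\flat\to A\circ C$. It is the identity on $A$, and hence injective.

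For a graded comodule $Y$, let $TY=Y\oplus dY$ be the acyclic dg comodule freely generated by $Y$. This makes sense because $C$ has zero differential. Then $T\theta$ is an injective quasi-isomorphism, so the tautological map $TX^\flat\to X$ extends to $T(A\circ C)$. In other words, there is a morphism $\sigma:A\circ C\to X^\flat$ with $\sigma\theta=\id$. It is surjective, and it is injective because it is the identity on $A$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $g:X\to Y$ be a morphism of quasi-cofree $C$-comodules. If $Ng$ is a quasi-isomorphism, then so is $g$.
\end{lemma}
\begin{proof}
Let $F^kX(I)$ be the sum of the summands of \eqref{equ:cofree} with at least $k$ blocks. It is the joint kernel of the $\Delta_\pi$ with $|\pi|<k$. For $|\pi|=k$, the restriction of $\Delta_\pi$ to $F^kX(I)$ is the projection onto the summand $\pi$. So this finite filtration is preserved by differentials and morphisms, and there are natural isomorphisms of complexes
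\[
\gr^kX(I)=\bigoplus_{|\pi|=k}\Prim X(\pi)\otimes C_\pi,
\qquad
\gr^kNX(I)=\bigoplus_{|\pi|=k}\Prim X(\pi)\otimes 1.
\]
One graded piece of $NX(r)$ is $\Prim X(r)$, and the others involve only lower arities. By induction on $r$ and the five lemma, $\Prim g$ is thus a quasi-isomorphism. Then so are $\gr g$ and $g$.
\end{proof}

\subsection{The Gysin complex}
Let $X$ be a $\La$ Hopf $C$-comodule, $H$ a graded vector space and $s:H\to X(1)$ a linear map to the cocycles. For a finite set $I$, possibly empty, let $u:I\to I_+$ be the inclusion, and identify $I_+/0i$ with $I$. Consider the chain maps
\begin{equation}\label{equ:gysin}
X(I)\otimes H\xrightarrow{\ \mu\ }X(I_+)\xrightarrow{\ \rho\ }\bigoplus_{i\in I}X(I)[1-n],
\end{equation}
\[
\mu(x\otimes a)=u_*(x)\,s_0(a),\qquad \rho(y)=(\res_{0i}y)_{i\in I}.
\]
We have $\rho\mu=0$ by \eqref{equ:leibniz} and \eqref{equ:derivation}. The total complex of \eqref{equ:gysin} is the \emph{Gysin complex} $\cK_X(I)$.

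\begin{prop}\label{prop:gysin X}
Let $X$ be fibrant and of configuration space type, with $H$ and $s$ as in section \ref{sec:fibrant}. Then, for all $I$, the map $\rho$ is surjective and $\cK_X(I)$ is acyclic.
\end{prop}
\begin{proof}
For $I=\emptyset$ this says that $s$ is a quasi-isomorphism. For nonempty $I$ put $X'(I)=\ker\rho$. By Lemma \ref{lem:cofree} we may write $X^\flat=A\circ C$, and we compute $\rho$ in these terms.

A partition of $I_+$ arises from a partition $\pi$ of $I$ either by adding the block $\{0\}$, or by adding $0$ to a block $B\in\pi$. In the first case $\rho$ kills the summand. In the second case $\res_{0i}$ vanishes for $i\notin B$. For $i\in B$ it acts on the factor $C(B_+)$, where it extracts the coefficient of $\omega_{0i}$ in the decomposition \eqref{equ:cohen}. So this summand is mapped onto the sum of the $\pi$-summands of the copies of $X(I)$ indexed by $i\in B$, with kernel $A(\pi)\otimes C_\pi$. The target of $\rho$ is the direct sum of these images over all $(\pi,B)$. Thus $\rho$ is surjective, and
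\[
X'(I)=\bigoplus_\pi A'(\pi)\otimes C_\pi,
\qquad\text{where}\quad
A'(J)=A(J_+)\oplus\bigoplus_{j\in J}A(J).
\]
The inclusions $C(B)\subset C(B_+)$ are $\La$ operations, so they commute with cocompositions inside $B$. Hence the coactions $\Delta_{f\sqcup\id_{\{0\}}}$ preserve $X'$, and make it a quasi-cofree comodule on $A'$.

The comodule $X\otimes H$ is quasi-cofree on $A\otimes H$. The map $\mu:X\otimes H\to X'$ is a comodule morphism, because $\Delta_{f\sqcup\id_{\{0\}}}$ is multiplicative, sends $u_*x$ to $(u_*\otimes\id)\Delta_fx$, and sends $s_0(a)$ to $s_0(a)\otimes1$. By \eqref{equ:N} we have $NX'(I)=NX(I_+)$, and the composite
\[
H^{\otimes I}\otimes H\xrightarrow{\ \iota\otimes\id\ }NX(I)\otimes H\xrightarrow{\ N\mu\ }NX(I_+)
\]
is $\iota$. Since $X$ is of configuration space type, $N\mu$ is a quasi-isomorphism. By Lemma \ref{lem:detect}, so is $\mu:X(I)\otimes H\to\ker\rho$. Together with the surjectivity of $\rho$, this shows that $\cK_X(I)$ is acyclic.
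\end{proof}

\section{Graphical comodules}\label{sec:graphs}
Let $V$ be a finite dimensional positively graded vector space, and put $H=\Q1\oplus V$. The first two subsections recall the definitions of \cite[section 8]{W}. We abbreviate $G=\Graphs_{V,n}$ and $\fg=\HGC_{V,n}$.

\subsection{The $\La$ Hopf comodule $\Graphs_{V,n}$}
The space $G(I)$ is spanned by finite graphs with external vertices labelled by $I$ and with unlabelled internal vertices. Loops and multiple edges are allowed. A vertex may carry any number of decorations from $V$, and the graph depends multilinearly on them. Edges have degree $n-1$ and internal vertices have degree $-n$. Reordering these constituents produces the Koszul sign, and reversing an edge produces $(-1)^n$. The \emph{valence} of a vertex counts both half-edges and decorations. A graph is set to zero if it has an internal vertex of valence at most two, or a connected component without external vertices.

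The product glues graphs along their external vertices. The map $f_*$ reattaches to $f(i)$ everything that was attached to $i$. The residue $\res_{ij}$ is the signed sum of the contractions of the edges between $i$ and $j$. In particular $\res_{12}e_{12}=1$, where $e_{12}\in G(2)$ is the graph consisting of one edge. The differential $d_c$ is the signed sum of the contractions of the edges with two distinct ends, at least one of them internal.

We regard $H^{\otimes I}$ as the subspace of $G(I)$ spanned by the graphs with no edges and at most one decoration at each vertex, reading $1\in H$ as the absence of a decoration.

Let $P(I)\subset G(I)$ be spanned by the connected graphs in which every external vertex has valence one. We call these graphs \emph{generators}, and write $P_p$ for the part with $p$ edges. There are three kinds of generators: the elements of $P_0=V\subset G(1)$, the edge $e_{12}$, and those with internal vertices. Only $e_{12}$ has an edge between two external vertices, so that
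\begin{equation}\label{equ:res gen}
\res_{12}e_{12}=1,\qquad\text{and all other generators lie in }NG.
\end{equation}

\subsection{The dg Lie algebra $\HGC_{V,n}$}
A hairy graph is the dual of a generator, with an element of $H$ placed at each external vertex. Thus
\[
\fg=\prod_{p\geq0}\fg_p,\qquad \fg_p=\prod_{r\geq1}\Hom_{S_r}\big(P_p(r),H^{\otimes r}\big).
\]
The differential $\delta$ creates one edge, and the bracket attaches hairs of one graph to vertices of the other. We need no formulas for them, but only that
\begin{equation}\label{equ:grading}
\delta\fg_p\subset\fg_{p+1},\qquad[\fg_p,\fg_q]\subset\fg_{p+q}.
\end{equation}

The action of $x\in\fg$ on a graph $\Gamma$ is a sum over all ways of cutting off from $\Gamma$ a connected piece $\gamma$ that contains no external vertex. The loose ends of $\gamma$ make it a generator. One removes $\gamma$, and puts the tensor factors of $x(\gamma)$ as decorations at the vertices where the loose ends were attached. This is an action of a dg Lie algebra, by derivations that commute with all coactions. So for $Z\in\fg$ of degree one, $D=d_c+Z\cdot$ is such a derivation, and
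\begin{equation}\label{equ:curvature}
D^2=R(Z)\cdot\,,\qquad\text{where}\quad R(Z)=\delta Z+\tfrac12[Z,Z].
\end{equation}
If $Z$ is a Maurer--Cartan element, that is, if $R(Z)=0$, one sets $G^Z=(G,D)$.

Two properties can be read off from the description of the action. Let $x\in\fg_p$ with $p\geq1$.
\begin{itemize}
\item[(a)] The operator $x\cdot$ removes exactly $p$ edges, and does not increase the valence of any vertex.
\item[(b)] If $\gamma\in P_p(r)$, then $x\cdot\gamma=x(\gamma)\in H^{\otimes r}$.
\end{itemize}
Indeed, each detached half-edge is replaced by at most one decoration. In (b) the piece cut off must contain all edges of $\gamma$. An internal vertex left behind would be isolated and would make the graph zero, so only the cut at the external vertices contributes.

\subsection{Maps out of $\Graphs_{V,n}$}
Let $X$ be a $\La$ Hopf $C$-comodule. An equivariant linear map $\phi:P\to X$ of degree zero will be called \emph{admissible} if $\res_{12}\phi(e_{12})=1$ and $\phi$ sends all other generators to $NX$.

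\begin{lemma}\label{lem:universal}
An admissible map $\phi$ extends uniquely to a morphism of graded $\La$ Hopf $C$-comodules $\Phi:G^\flat\to X^\flat$.
\end{lemma}
\begin{proof}
Split each external vertex of a graph into as many univalent vertices as its valence. This decomposes the graph into generators, each equipped with a map from its external vertices to $I$, and the graph can be recovered from these data. Hence, as observed in \cite[section 8.6]{W}, $G(I)$ is the free graded commutative algebra
\[
G(I)=S\Big(\bigoplus_{k\geq1}P(k)\otimes_{S_k}\Q[I^k]\Big),
\]
where $\gamma\otimes f$ stands for $f_*\gamma$. So there is a unique family of algebra maps $\Phi$ that extends $\phi$ and commutes with all $f_*$. It is given by $\Phi(f_*\gamma)=f_*\phi(\gamma)$.

Consider the elements $\Gamma$ such that $\res_{ij}\Phi\Gamma=\Phi\res_{ij}\Gamma$ for all $i\neq j$. They form subalgebras by \eqref{equ:derivation}, they are stable under all $f_*$ by \eqref{equ:leibniz}, and they include the generators by \eqref{equ:res gen}. Thus $\Phi$ commutes with the residues as well, and hence with all coactions.
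\end{proof}

\subsection{The Gysin complex of $\Graphs_{V,n}^Z$}
Let $Z\in\fg_{\geq1}$ be a Maurer--Cartan element. Graphs without edges are closed in $G^Z$, so the inclusion $H\subset G^Z(1)$ defines Gysin complexes.

\begin{prop}\label{prop:gysin G}
The complex $\cK_{G^Z}(I)$ is acyclic for every finite set $I$.
\end{prop}
\begin{proof}
The map $\mu$ is injective. Its image is spanned by the graphs in which the vertex $0$ has no edge and at most one decoration. It therefore suffices to treat the total complex $Q$ of
\[
\rho:\coker\mu\to\bigoplus_{i\in I}G^Z(I)[1-n].
\]
Write $Q=Q_1\oplus Q_2$ as a graded vector space. Here $Q_1$ is spanned by the graphs in which $0$ has valence one and is the end of an edge. The space $Q_2$ is spanned by the graphs in which $0$ has valence at least two, together with the target of $\rho$. Define the weight of a graph to be its number of edges in $Q_2$, and its number of edges minus one in $Q_1$.

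Every term of the differential of $Q$ removes at least one edge. So no term raises the weight, and a term that preserves it must go from $Q_1$ to $Q_2$. By (a), the action of $Z$ has no such terms, and contracting an edge away from $0$ does not change the valence of $0$. What remains is the map $c:Q_1\to Q_2$ that contracts the edge at $0$. There are two cases.
\begin{itemize}
\item The edge ends at an external vertex $i$. Then $c$ comes from $\rho$, and sends $e_{0i}\,u_*\Gamma$ to $\pm\Gamma$ in the $i$-th copy of $G(I)$. This is an isomorphism onto the target of $\rho$.
\item The edge ends at an internal vertex. Then $c$ comes from $d_c$:
\[
\begin{tikzpicture}
\node[ext] (v) at (0,0) {$\scriptstyle 0$};
\node[int] (w) at (.9,0) {};
\draw (w) edge (v) edge +(.6,.4) edge +(.7,0) edge +(.6,-.4);
\end{tikzpicture}
\quad\longmapsto\quad\pm\
\begin{tikzpicture}
\node[ext] (v) at (0,0) {$\scriptstyle 0$};
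\draw (v) edge +(.6,.4) edge +(.7,0) edge +(.6,-.4);
\end{tikzpicture}\ .
\]
This is an isomorphism onto the span of the graphs in which $0$ has valence at least two. The inverse turns $0$ into an internal vertex and joins it to a new vertex $0$, which makes it at least trivalent.
\end{itemize}
Hence $c$ is an isomorphism, and the associated graded of the weight filtration is acyclic. The filtration is increasing, bounded below and exhaustive, so $Q$ is acyclic.
\end{proof}

\section{Main result and proof of Theorem \ref{thm:intro}}
We first prove a version of Theorem \ref{thm:intro} in which the cooperad is not resolved.

\begin{thm}\label{thm:main}
Let $n\geq2$, and let $X$ be a fibrant $\La$ Hopf $\e_n^c$-comodule of configuration space type. Assume that $H=H(X(1))=\Q1\oplus V$ with $V$ positively graded and finite dimensional. Then there are a Maurer--Cartan element $Z\in\fg_{\geq1}\subset\HGC_{V,n}$ and a quasi-isomorphism of $\La$ Hopf $\e_n^c$-comodules
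\[
\Phi:\Graphs_{V,n}^Z\to X.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
Fix representatives $s:H\to X(1)$ with $s(1)=1$. The next subsection is devoted to the following statement.

\begin{prop}\label{prop:recursion}
There are a Maurer--Cartan element $Z\in\fg_{\geq1}$ and a morphism of dg $\La$ Hopf $C$-comodules $\Phi:G^Z\to X$ that restricts to $s$ on $H\subset G(1)$.
\end{prop}

Granting this, $\Phi$ maps the sequence \eqref{equ:gysin} for $G^Z$ to the one for $X$. Both total complexes are acyclic, by Propositions \ref{prop:gysin G} and \ref{prop:gysin X}. If $\Phi$ is a quasi-isomorphism in arity $|I|$, then it is one on the two outer terms, and hence by the five lemma on the middle term, which has arity $|I|+1$. The induction starts with $G^Z(\emptyset)=\Q=X(\emptyset)$. \hfill\qed

\subsection{Proof of Proposition \ref{prop:recursion}}
The map $\iota:H^{\otimes r}\to NX(r)$ is a quasi-isomorphism, and $\Q[S_r]$ is semisimple. So there are equivariant linear maps $\kappa$ and $h$, of degrees $0$ and $-1$, from the cocycles of $NX(r)$ to $H^{\otimes r}$ and to $NX(r)$ respectively, such that
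\begin{equation}\label{equ:split}
z=\iota\kappa(z)+dh(z)\qquad\text{for every cocycle }z\in NX(r).
\end{equation}
By the surjectivity in Proposition \ref{prop:gysin X}, there is an element $\eta\in X(2)$ of degree $n-1$ with $\res_{12}\eta=1$. Let $\tau$ be the transposition. Replacing $\eta$ by $\frac12(\eta+(-1)^n\tau\eta)$, which has the same residue, we may assume that $\tau\eta=(-1)^n\eta$.

Consider pairs $(Z,\phi)$, where $Z\in\fg_{\geq1}$ has degree one and $\phi:P\to X$ is admissible with $\phi|_V=s|_V$. Let $\Phi$ be the extension of $\phi$ given by Lemma \ref{lem:universal}. It restricts to $\iota$ on $H^{\otimes r}$. Put
\[
D=d_c+Z\cdot\,,\qquad E=\Phi D-d\Phi .
\]
The error $E$ is a derivation along $\Phi$ that commutes with all coactions. We note three consequences of these definitions.
\begin{enumerate}
\item[(i)] If $E$ vanishes on the generators with at most $p$ edges, then it vanishes on all graphs with at most $p$ edges. Indeed, such graphs are products of elements $f_*\gamma$ with $\gamma\in P_{\leq p}$.
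\item[(ii)] We have $E(P)\subset NX$. Indeed, for a generator $\gamma$ the residue $\res_{ij}\gamma$ is a constant by \eqref{equ:res gen}, so $\res_{ij}E\gamma=\pm E\res_{ij}\gamma=0$.
\item[(iii)] We have $dE+ED=\Phi D^2=\Phi\circ(R(Z)\cdot)$, by \eqref{equ:curvature}.
\end{enumerate}

Say that $(Z,\phi)$ is a \emph{solution of order $p$} if $E$ vanishes on $P_{\leq p}$ and $R(Z)\in\fg_{>p}$. We get a solution of order $0$ by taking $Z=0$, $\phi|_V=s|_V$, $\phi(e_{12})=\eta$, and $\phi=0$ on the generators with internal vertices.

Suppose that $(Z,\phi)$ is a solution of order $p-1$, where $p\geq1$. Let $R_p\in\fg_p$ be the component of $R(Z)$ with $p$ edges, and let $\gamma\in P_p(r)$. The graphs in $D\gamma$ have fewer than $p$ edges, so $ED\gamma=0$ by (i). Furthermore $R(Z)\cdot\gamma=R_p(\gamma)$ by (a) and (b). Hence (iii) becomes
\[
d(E\gamma)=\iota(R_p(\gamma)).
\]
By (ii), the left-hand side is a coboundary in $NX(r)$. Since $\iota$ is injective on cohomology, $R_p(\gamma)=0$. We conclude at the same time that $R_p=0$ and that $E\gamma$ is a cocycle of $NX(r)$.

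We may therefore define an element $Z_p\in\fg_p$ of degree one, and new values of $\phi$ on $P_p$, by
\begin{equation}\label{equ:recursion}
Z_p(\gamma)=-\kappa(E\gamma),\qquad \phi'(\gamma)=\phi(\gamma)+h(E\gamma)\qquad(\gamma\in P_p).
\end{equation}
Put $Z'=Z+Z_p$, and $\phi'=\phi$ on the remaining generators. The map $\phi'$ is admissible because $h$ takes values in $NX$. On graphs with fewer than $p$ edges neither $D$ nor $\Phi$ has changed, so the new error $E'$ vanishes on $P_{<p}$. For $\gamma\in P_p$ we have $D'\gamma=D\gamma+Z_p(\gamma)$ by (b), and so by \eqref{equ:split}
\[
E'\gamma=E\gamma-\iota\kappa(E\gamma)-dh(E\gamma)=0.
\]
Finally, $R(Z')=R(Z)+\delta Z_p+[Z,Z_p]+\frac12[Z_p,Z_p]$ lies in $\fg_{>p}$, by \eqref{equ:grading} and because $R_p=0$. Thus $(Z',\phi')$ is a solution of order $p$.

Step $p$ alters only the component of $Z$ in $\fg_p$ and the restriction of $\phi$ to $P_p$. The recursion hence defines a pair $(Z,\phi)$ that is a solution of every order. For this pair $R(Z)=0$, and $E=0$ by (i). \hfill\qed

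\begin{rem}
The element $\eta$ plays the part of the propagator of \cite{CW,Idrissi}. The first step of \eqref{equ:recursion} gives $Z_1(e_{12})=\kappa(d\eta)\in H\otimes H$, the diagonal class. On the generator with one edge and one internal vertex decorated by $a,b\in V$, it gives the cup product of $a$ and $b$, up to sign.
\end{rem}

\subsection{Proof of Theorem \ref{thm:intro}}
By (F), choose an acyclic cofibration $M\to X$ of $\La$ Hopf $C$-comodules with $X$ fibrant. Theorem \ref{thm:main} provides $Z$ and a quasi-isomorphism $\Graphs_{\bar H,n}^Z\to X$. It remains to compare $X$ with $WM$.

The quasi-isomorphism $C\to WC$ is injective, because $C$ has zero differential. Let $Y\subset WM$ be the coinduction of $WM$ to $C$. Then $Y$ is a fibrant $C$-comodule: an extension problem with target $Y$ can be solved in $WM$ by (W), and the solution takes values in $Y$ because its source is a $C$-comodule. For the same reason $M\to WM$ takes values in $Y$. It therefore extends along $M\to X$ to a $\La$ Hopf morphism $X\to Y\subset WM$. The map $X\to WM$ is a quasi-isomorphism, since $M\to X$ and $M\to WM$ are. The composite
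\[
\Graphs_{\bar H,n}^Z\longrightarrow X\longrightarrow WM
\]
is the required quasi-isomorphism of $\La$ Hopf $W\e_n^c$-comodules. \hfill\qed

\begin{thebibliography}{99}

\bibitem{Abramyan}
S.~Abramyan, \emph{Graphical composition of mapping spaces between modules of configuration-space-type}, arXiv:2601.18363 (2026).

\bibitem{Arnold}
V.~I.~Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem{CDI}
R.~Campos, J.~Ducoulombier and N.~Idrissi, \emph{Boardman--Vogt resolutions and bar/cobar constructions of (co)operadic (co)bimodules}, Higher Structures \textbf{5} (2021), 310--383.

\bibitem{CW}
R.~Campos and T.~Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. \textbf{23} (2023), 2029--2106.

\bibitem{Chen}
K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

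\bibitem{Cohen}
F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976, 207--351.

\bibitem{FTW}
B.~Fresse, V.~Turchin and T.~Willwacher, \emph{The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123 (2017).

\bibitem{Idrissi}
N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. \textbf{216} (2019), 1--68.

\bibitem{Kadeishvili}
T.~V.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.

\bibitem{K}
M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. \textbf{48} (1999), 35--72.

\bibitem{LV}
P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

\bibitem{NW}
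F.~Naef and T.~Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466 (2026).

\bibitem{W}
T.~Willwacher, \emph{Models for configuration spaces of points via obstruction theory I}, arXiv:2302.07369 (2023).

\bibitem{WMod}
T.~Willwacher, \emph{Rational homotopy theory of operad modules through colored operads}, arXiv:2412.11182 (2024).

\end{thebibliography}

\end{document}
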